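\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{algorithm,algorithmic}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cvd}{$\mathcal{C}$-\textsc{VD}}
\DeclareMathOperator{\OPT}{OPT}

\begin{document}

\title[Vertex deletion to threshold graphs and beyond]{A $(2+\eps)$-approximation algorithm for vertex deletion\\ to threshold graphs, chain graphs and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cC$ be a graph class of bounded clique-width that is defined by finitely many forbidden induced subgraphs and has no large semi-induced matchings or co-matchings. We give a deterministic $(2+\eps)$-approximation algorithm for weighted vertex deletion to $\cC$, for every $\eps>0$. Under the Unique Games Conjecture, the constant $2$ is optimal whenever $\cC$ is infinite. This determines the approximation threshold for deletion to threshold graphs, to chain graphs, and to every infinite hereditary class of bounded lettericity.
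\end{abstract}

\maketitle

\section{Introduction}

A class of graphs $\cC$ is \emph{hereditary} if it is closed under taking induced subgraphs. An instance of \emph{$\cC$-Vertex Deletion} (\cvd) consists of an $n$-vertex graph $G$ and weights $w:V(G)\to\Q_{\geq 0}$. A \emph{solution} is a set $X\subseteq V(G)$ with $G-X\in\cC$, and the goal is to minimize its total weight $w(X)$. We write $\OPT(G,w)$ for the minimum. A \emph{$\rho$-approximation algorithm} runs in polynomial time and returns a solution of weight at most $\rho\cdot\OPT(G,w)$.

Suppose that $\cC$ is defined by forbidden induced subgraphs with at most $h$ vertices. Then \cvd{} is a hitting set problem with sets of size at most $h$, so it has an $h$-approximation algorithm. For instance, \emph{threshold graphs} are the graphs with no induced $2K_2$, $C_4$ or $P_4$, and \emph{chain graphs} are those with no induced $2K_2$, $C_3$ or $C_5$, see~\cite{CH77,MP95}. This gives the ratios $4$ and $5$, respectively. To our knowledge, no better ratio has been published for either problem.

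\subsection*{State of the Art}

Lewis and Yannakakis~\cite{LY80} proved that \cvd{} is NP-hard for every nontrivial hereditary class, and Lund and Yannakakis~\cite{LY93} began a systematic study of its approximability. The simplest case, that of edgeless graphs, is \textsc{Vertex Cover}. Assuming the Unique Games Conjecture, it is NP-hard to approximate within any constant below $2$~\cite{KR08}. A recent preprint~\cite{OAI26} announces the same bound without the conjecture.

Where the truth lies between $2$ and $h$ is known for few classes. The question has been studied most for hitting all copies, not necessarily induced, of a single $h$-vertex graph. Guruswami and Lee~\cite{GL17} showed that $h$ is nearly optimal if that graph is $2$-connected, and Br\"ustle \emph{et al.}~\cite{BEHKM20} found a family of graphs for which it can be beaten.

For induced subgraphs, optimal ratios below $h$ have been found one class at a time. Aprile, Drescher, Fiorini and Huynh~\cite{ADFH23} obtained the ratio $2$ for cluster graphs. For split graphs, Lokshtanov, Misra, Panolan, Philip and Saurabh~\cite{LMPPS20} obtained $2+\eps$ with a randomized algorithm, and Drescher, Fiorini and Huynh~\cite{DFH20} did so deterministically.

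\subsection*{Our Contribution}

We obtain the ratio $2+\eps$ for an infinite family of classes, regardless of the size of their forbidden subgraphs.

For distinct vertices $u,v$ of $G$, let $G(u,v)$ be $1$ if $u$ and $v$ are adjacent and $0$ otherwise. A \emph{pairing of order $m$} consists of $2m$ distinct vertices $a_1,b_1,\dots,a_m,b_m$ such that, for some $\alpha\in\{0,1\}$,
\[
G(a_i,b_j)=\alpha \iff i\neq j .
\]
Nothing is required of the edges among the $a_i$ or among the $b_i$. A pairing is also known as a \emph{semi-induced matching} if $\alpha=0$, and as a \emph{semi-induced co-matching} if $\alpha=1$. Let $\mu(G)$ be the largest order of a pairing in $G$. We call $\cC$ \emph{admissible} if there are positive integers $h,k,t$ such that
\begin{enumerate}[({A}1)]
\item $\cC$ consists of the graphs with no induced subgraph in $\cF$, for some set $\cF$ of graphs with between $1$ and $h$ vertices;
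\item every graph in $\cC$ has clique-width at most $k$;
\item $\mu(H)\leq t$ for every $H\in\cC$.
\end{enumerate}
Throughout, running times count arithmetic operations, and hidden constants may depend on $\cC$.

\begin{theorem}\label{thm:main}
For every admissible class $\cC$ and every $\eps\in(0,1]$, Algorithm~\ref{alg:main} is a deterministic $(2+\eps)$-approximation algorithm for \cvd{} with running time $n^{O(1/\eps)}$.
\end{theorem}

\begin{algorithm}
\caption{\textsc{Delete}$(G,w)$}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE A graph $G$ and weights $w:V(G)\to\Q_{\geq 0}$
\ENSURE A solution of weight at most $(2+\eps)\OPT(G,w)$
\STATE $m\gets t+\lceil 2t/\eps\rceil$, \ $F\gets\varnothing$, \ $w'\gets w$
\WHILE{$G-F$ has a pairing of order $m$}
\STATE $P\gets$ the vertex set of such a pairing, \ $\lambda\gets\min_{v\in P}w'(v)$
\STATE $w'(v)\gets w'(v)-\lambda$ for all $v\in P$
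\STATE $F\gets F\cup\{v\in P : w'(v)=0\}$
\ENDWHILE
\STATE $S\gets$ \textsc{Exact}$(G-F,w',m)$
\STATE return $V(G)\setminus S$
\end{algorithmic}
\end{algorithm}

Threshold graphs and chain graphs form admissible classes, and so does every hereditary class of bounded lettericity (Corollary~\ref{cor:letter}). For each infinite admissible class, a constant ratio below $2$ would give one for \textsc{Vertex Cover} (Corollary~\ref{cor:tight}).

Most of the work goes into the subroutine \textsc{Exact}, which does not need (A3).

\begin{theorem}\label{thm:exact}
Let $\cC$ satisfy \textup{(A1)} and \textup{(A2)}. Given an integer $m$, a graph $G$ with $\mu(G)<m$, and weights $w:V(G)\to\Q_{\geq 0}$, one can find a maximum weight set $S$ with $G[S]\in\cC$ in time $n^{O(m)}$.
\end{theorem}

\subsection*{Comparison to Previous Work}

The outer loop is an instance of the local ratio technique~\cite{BE85}. It is standard to use this technique to remove small subgraphs and then exploit the structure of what remains. See~\cite{DFH20} for split graphs, and~\cite{CDZ01,LW26} for feedback vertex sets in tournaments, where the residual instance is also solved exactly.

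Our residual graph need not have bounded clique-width, so the theorem of Courcelle, Makowsky and Rotics~\cite{CMR00} does not apply to it. It does have bounded mim-width, and many problems are tractable on such graphs~\cite{BV13,BDJ23}; see also~\cite{DMS26} for graphs excluding matchings or co-matchings. The algorithms for mim-width follow a decomposition of the input graph. Ours follows an unknown decomposition of the \emph{optimal subgraph}. For subgraphs of bounded treewidth, this is the approach of Fomin, Todinca and Villanger~\cite{FTV15}. As in the container method of Abrishami \emph{et al.}~\cite{ACPRS21}, we enumerate supersets of the pieces of that decomposition.

The supersets are built from common neighborhoods and non-neighborhoods, which are few by an argument known from~\cite{Prisner00,BV13}. The difficulty is that a vertex may fit into many pieces, so that a dynamic program could count it repeatedly. Removing such vertices at each level might create exponentially many sets. We avoid this by first enlarging the optimal subgraph until no twin can be added. The vertices to be removed then have a description of bounded size at every level (Lemma~\ref{lem:ambiguous}).

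\subsection*{Paper Outline}

Section~\ref{sec:width} prepares the decomposition of the optimal subgraph. Section~\ref{sec:cells} constructs a polynomial family of vertex sets in a graph without large pairings. Section~\ref{sec:dp} combines the two to prove Theorem~\ref{thm:exact}. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:algorithm}, and Section~\ref{sec:conclusion} lists open questions.

\section{Clique-Width and Twins}\label{sec:width}

A graph has \emph{clique-width} at most $k$ if it can be built from single vertices with labels in $[k]:=\{1,\dots,k\}$ by three operations: taking a disjoint union, adding all edges between two distinct labels, and changing all occurrences of one label to another.

We only use the following consequence. Let $H$ be a graph and $A\subseteq V(H)$. Partition $A$ by putting two vertices together if they have the same neighbors in $V(H)\setminus A$. The parts are the \emph{types} of $A$. A \emph{$k$-hierarchy} of $H$ is a rooted tree whose nodes are nonempty subsets of $V(H)$, such that
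\begin{itemize}
\item the root is $V(H)$;
\item every node that is not a leaf has two children, which partition it;
\item every node has at most $k$ types.
\end{itemize}
It is \emph{complete} if all leaves are singletons. A nonempty graph of clique-width at most $k$ has a complete $k$-hierarchy (see also~\cite{Rao08}). Indeed, take the vertex sets of the graphs that arise in its construction. Two vertices with the same label in such a graph receive the same neighbors in all later steps.

Distinct vertices $u,v$ of $H$ are \emph{twins} if $H(u,y)=H(v,y)$ for all $y\notin\{u,v\}$. If $u,v,z$ are distinct and $v$ is a twin of both $u$ and $z$, then $H(u,v)=H(u,z)=H(v,z)$, and $u,z$ are twins. Hence $V(H)$ is partitioned into \emph{twin classes}, each a clique or a stable set. Between two twin classes, either all edges are present or none is.

\begin{lemma}\label{lem:saturate}
Let $K_0\subseteq V(G)$ be nonempty, with $G[K_0]$ of clique-width at most $k$. Then there are a set $K$ with $K_0\subseteq K\subseteq V(G)$ and a $k$-hierarchy of $G[K]$, whose leaves are the twin classes of $G[K]$, with the following property.
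\begin{itemize}
\item[$(*)$] If $a\in K$ and $z\in V(G)$ satisfy $G(z,y)=G(a,y)$ for all $y\in K\setminus\{a,z\}$, then $z$ belongs to the leaf containing $a$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $K\supseteq K_0$ inclusion-wise maximal such that $G[K]$ has a complete $k$-hierarchy, and fix one. Suppose that $a,z$ satisfy the hypothesis of $(*)$ and $z\notin K$. Add $z$ to every node containing $a$, and give the new leaf $\{a,z\}$ the children $\{a\}$ and $\{z\}$. In an enlarged node, $z$ joins the type of $a$. In any other old node, $z$ has the same neighbors as $a$, so the types do not change. We obtain a complete $k$-hierarchy of $G[K\cup\{z\}]$, contradicting maximality. Thus $z$ lies in $K$, and hence in the twin class of $a$.

It remains to make the twin classes the leaves. Pick a representative in each twin class, and let $r(v)$ be the one in the class of $v$. Replace each node $A$ by $A^*:=\{v\in K: r(v)\in A\}$. Let $u,v\in A^*$ be such that $r(u)$ and $r(v)$ are in the same type of $A$, and let $y\in K\setminus A^*$. Then $r(y)\notin A$, so
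\[
G(u,y)=G(r(u),r(y))=G(r(v),r(y))=G(v,y).
\]
Therefore $A^*$ has at most $k$ types. Each new leaf is empty or a twin class. Delete the empty nodes, and identify each node that has a single child with that child.
\end{proof}

The graph $G[K]$ need not belong to $\cC$, even if $G[K_0]$ does. It appears only in the analysis.

\section{Pairings and Cells}\label{sec:cells}

Fix a graph $G$ with vertex set $V$. For $B\subseteq V$ and $\alpha\in\{0,1\}$, let
\[
N_\alpha(B):=\{v\in V : G(v,b)=\alpha\text{ for all }b\in B\setminus\{v\}\}.
\]
Note that $N_\alpha(B)$ may meet $B$. In particular, $b\in N_\alpha(\{b\})$ for both values of $\alpha$. Also, $N_\alpha(B\cup B')=N_\alpha(B)\cap N_\alpha(B')$.

A \emph{cell} is a set of the form $N_0(B_0)\cap N_1(B_1)$ with $B_0,B_1\subseteq V$. Thus $V$ is a cell, and every intersection of cells is a cell. The next lemma adapts the counting argument of~\cite{Prisner00,BV13} to neighborhoods that may meet $B$.

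\begin{lemma}\label{lem:cells}
Every $B\subseteq V$ has, for each $\alpha$, a subset $B'$ with $N_\alpha(B')=N_\alpha(B)$ and $|B'|\leq 3\mu(G)$. Consequently, if $\mu(G)<m$, then $G$ has at most $(n+1)^{6m}$ cells, and they can be listed in time $n^{O(m)}$.
\end{lemma}

\begin{proof}
Let $B'\subseteq B$ be minimal with $N_\alpha(B')=N_\alpha(B)$. For each $b\in B'$, choose
\[
f(b)\in N_\alpha(B'\setminus\{b\})\setminus N_\alpha(\{b\}).
\]
Then $f(b)\neq b$ and $G(f(b),b)=1-\alpha$. The map $f$ is injective, because for $b'\neq b$ the set $N_\alpha(\{b\})$ contains $f(b')$ but not $f(b)$.

Form an auxiliary graph on $B'$ by joining $b$ to $f(b)$ whenever $f(b)\in B'$. It has maximum degree at most $2$, so it has a stable set $I$ with $|I|\geq |B'|/3$. The sets $I$ and $f(I)$ are disjoint, and $G(f(b),b')=\alpha$ for distinct $b,b'\in I$. Hence the pairs $(f(b),b)$ with $b\in I$ form a pairing, and $|I|\leq\mu(G)$.
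\end{proof}

A \emph{region} is a set $C\setminus(Z_1\cup\dots\cup Z_r)$, where $C,Z_1,\dots,Z_r$ are cells and $0\leq r\leq k2^k$. The empty set is a region. A \emph{state} is a tuple $U=(U_1,\dots,U_k)$ of pairwise disjoint regions whose union $V(U)$ is nonempty. If $\mu(G)<m$, then Lemma~\ref{lem:cells} shows that all states can be listed in time $n^{O(m)}$.

A pair of states $(U',U'')$ is a \emph{split} of a state $U$ if
\begin{enumerate}[({S}1)]
\item every entry of $U'$ and every entry of $U''$ is contained in an entry of $U$;
\item $V(U')\cap V(U'')=\varnothing$;
\item for all $i,j\in[k]$, the function $G(\cdot,\cdot)$ is constant on $U'_i\times U''_j$.
\end{enumerate}
In this case $V(U')$ and $V(U'')$ are proper subsets of $V(U)$.

\section{The Dynamic Program}\label{sec:dp}

Lemmas~\ref{lem:ambiguous} and~\ref{lem:states} show that the hierarchy of Lemma~\ref{lem:saturate} can be followed by splitting states. Lemma~\ref{lem:profile} shows that a bounded number of partial solutions per state is enough.

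For the next two lemmas, fix $K$ and a $k$-hierarchy as in Lemma~\ref{lem:saturate}. Types are taken in $G[K]$, while cells are taken in $G$. Let $A$ be a node with types $A_1,\dots,A_p$, where $p\leq k$. For $i\in[p]$, pick $a\in A_i$ and let
\[
D_i(A):=\{v\in V : G(v,y)=G(a,y)\text{ for all }y\in K\setminus(A\cup\{v\})\}.
\]
This is a cell that contains $A_i$ and does not depend on the choice of $a$. Next, let
\[
M(A):=\{v\in V : \text{for each }j\in[p],\ G(v,\cdot)\text{ is constant on }A_j\setminus\{v\}\}.
\]
The vertices of $D_i(A)$ behave like vertices of $A$, while those of $M(A)$ behave like vertices of $K\setminus A$. The vertices outside $A$ that do both form the set
\[
E(A):=\Big(M(A)\cap\bigcup_{i\in[p]}D_i(A)\Big)\setminus A .
\]

\begin{lemma}\label{lem:ambiguous}
For every node $A$, the set $E(A)$ is a union of at most $k2^k$ cells. Moreover, every leaf is a cell.
\end{lemma}

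\begin{proof}
The set $M(A)\cap\bigcup_i D_i(A)$ is the union of the cells
\[
Z_{i,\sigma}:=D_i(A)\cap\bigcap_{j\in[p]}N_{\sigma_j}(A_j),\qquad i\in[p],\ \sigma\in\{0,1\}^p .
\]
Suppose that some $Z_{i,\sigma}$ contains a vertex $a\in A$ and a vertex $z\notin A$. Both lie in $D_i(A)$, so they have the same neighbors in $K\setminus(A\cup\{z\})$. Both lie in every $N_{\sigma_j}(A_j)$, so they have the same neighbors in $A\setminus\{a\}$. By $(*)$, the vertex $z$ is in the leaf containing $a$. This leaf is a subset of $A$, a contradiction. Hence each $Z_{i,\sigma}$ is either contained in $A$ or disjoint from $A$, and $E(A)$ is the union of those of the second kind.

Now let $A$ be a leaf. It is a twin class, so it has one type and $A\subseteq N_\alpha(A)$ for some $\alpha$. The cell $D_1(A)\cap N_\alpha(A)$ contains $A$. It is one of the cells $Z_{i,\sigma}$, so by the previous paragraph it equals $A$.
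\end{proof}

\begin{lemma}\label{lem:states}
One can assign a state $U(A)$ to each node $A$ so that every type of $A$ is contained in an entry of $U(A)$, and $(U(A'),U(A''))$ is a split of $U(A)$ whenever $A$ has children $A',A''$.
\end{lemma}

\begin{proof}
Working from the root down, we first define a cell $C_i(A)$ for each type $A_i$ of each node $A$, such that
\begin{equation}\label{eq:sandwich}
A_i\subseteq C_i(A)\subseteq D_i(A).
\end{equation}
The root $K$ has one type, and we let $C_1(K):=V=D_1(K)$.

Let $A$ have children $A',A''$. Each type of a child lies in a type of $A$, say $A'_i\subseteq A_{f(i)}$ and $A''_j\subseteq A_{g(j)}$. Moreover, $G(\cdot,\cdot)$ takes a single value $\alpha_{ij}$ on $A'_i\times A''_j$. Define the cells
\begin{align*}
C_i(A')&:=C_{f(i)}(A)\cap D_i(A'),\\
C_j(A'')&:=C_{g(j)}(A)\cap D_j(A'')\cap\bigcap_i N_{\alpha_{ij}}(C_i(A')).
\end{align*}
Since $A''\subseteq K\setminus A'$, the definition of $D_i(A')$ gives
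\begin{equation}\label{eq:cross}
G(v,y)=\alpha_{ij}\qquad\text{for all }v\in D_i(A')\text{ and }y\in A''_j\setminus\{v\}.
\end{equation}
Thus $A''_j\subseteq N_{\alpha_{ij}}(C_i(A'))$ for all $i$, and \eqref{eq:sandwich} holds for both children.

For each node $A$ and each type $A_i$, put
\[
U_i(A):=C_i(A)\setminus E(A),
\]
and let the remaining entries of $U(A)$ be empty. By Lemma~\ref{lem:ambiguous}, each $U_i(A)$ is a region. It contains $A_i$, because $E(A)$ is disjoint from $A$.

To see that $U(A)$ is a state, let $z\in D_i(A)\cap D_j(A)$ with $i\neq j$. Some $y\in K\setminus A$ is adjacent to exactly one of the types $A_i$ and $A_j$. This forces $z=y$. Every vertex of $K\setminus A$ lies in $M(A)$, so $z\in E(A)$. Therefore $U_i(A)\cap U_j(A)=\varnothing$. We now check the three properties of a split.

\smallskip\noindent\emph{Property} (S1). Let $z\in C_i(A')\cap E(A)$. Then $z\notin A'$ and $z\in D_i(A')$. Also $z\in M(A)\subseteq M(A')$, since each type of $A'$ lies in a type of $A$. Hence $z\in E(A')$. As $C_i(A')\subseteq C_{f(i)}(A)$, it follows that $U_i(A')\subseteq U_{f(i)}(A)$. The same argument applies to $A''$.

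\smallskip\noindent\emph{Property} (S2). Let $z\in D_i(A')\cap D_j(A'')$. Applying \eqref{eq:cross} to every type of $A''$ shows that $z\in M(A'')$. Hence $z\in A''\cup E(A'')$, and by symmetry $z\in A'\cup E(A')$. Since $A'$ and $A''$ are disjoint, $z$ lies in $E(A')$ or in $E(A'')$. Thus $z\notin U_i(A')\cap U_j(A'')$.

\smallskip\noindent\emph{Property} (S3). Let $u\in U_i(A')$ and $v\in U_j(A'')$. They are distinct by (S2). We have $u\in C_i(A')$ and $v\in N_{\alpha_{ij}}(C_i(A'))$, so $G(u,v)=\alpha_{ij}$.
\end{proof}

Given a state $U$, label each $v\in V(U)$ by the index $i$ with $v\in U_i$. The \emph{profile} $\pi_U(S)$ of a set $S\subseteq V(U)$ is the set of labeled graphs $G[R]$ with $R\subseteq S$ and $|R|\leq h$, taken up to label-preserving isomorphism. The number of profiles is bounded in terms of $h$ and $k$, and a profile can be computed in time $n^{O(h)}$. By (A1), the profile of $S$ determines whether $G[S]\in\cC$.

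\begin{lemma}\label{lem:profile}
Let $(U',U'')$ be a split of $U$. If $\pi_{U'}(S')=\pi_{U'}(T')$ and $\pi_{U''}(S'')=\pi_{U''}(T'')$, then $\pi_U(S'\cup S'')=\pi_U(T'\cup T'')$.
\end{lemma}

\begin{proof}
Let $R\subseteq S'\cup S''$ with $|R|\leq h$. There is an embedding of $G[R\cap S']$ as an induced subgraph of $G[T']$ that preserves the labels given by $U'$. There is a similar embedding of $G[R\cap S'']$ in $G[T'']$. Their union is injective by (S2), preserves edges and non-edges by (S3), and preserves the labels given by $U$ by (S1). This proves one inclusion, and the other is symmetric.
\end{proof}

\begin{algorithm}[H]
\caption{\textsc{Exact}$(G,w,m)$}\label{alg:exact}
\begin{algorithmic}[1]
\REQUIRE A graph $G$ with $\mu(G)<m$ and weights $w:V(G)\to\Q_{\geq 0}$
\ENSURE A maximum weight set $S$ with $G[S]\in\cC$
\FORALL{states $U$, in nondecreasing order of $|V(U)|$}
\STATE $\cL(U)\gets\{\varnothing\}$
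\FORALL{cells $T$ that are cliques or stable sets and lie in an entry of $U$}
\STATE for $s=1,\dots,|T|$, add a set of $s$ heaviest vertices of $T$ to $\cL(U)$\label{line:leaf}
\ENDFOR
\FORALL{splits $(U',U'')$ of $U$, all $S'\in\cL(U')$ and all $S''\in\cL(U'')$}
\STATE add $S'\cup S''$ to $\cL(U)$\label{line:join}
\ENDFOR
\STATE for each profile, keep only one heaviest set with that profile in $\cL(U)$\label{line:prune}
\ENDFOR
\STATE return a heaviest $S\in\{\varnothing\}\cup\bigcup_U\cL(U)$ with $G[S]\in\cC$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We use Algorithm~\ref{alg:exact}. There are $n^{O(m)}$ cells and states, and splits can be recognized in polynomial time. Both states of a split of $U$ are processed before $U$, and each list has bounded size after line~\ref{line:prune}. So the running time is $n^{O(m)}$.

Let $K_0$ be a maximum weight set with $G[K_0]\in\cC$. We may assume that $K_0\neq\varnothing$. By (A2), we can apply Lemma~\ref{lem:saturate} and then Lemma~\ref{lem:states}. We claim that, for every node $A$, the list $\cL(U(A))$ contains a set $S$ with
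\[
\pi_{U(A)}(S)=\pi_{U(A)}(K_0\cap A)\qquad\text{and}\qquad w(S)\geq w(K_0\cap A).
\]
Line~\ref{line:prune} preserves the existence of such a set, so it suffices to show that one is generated.

If $A$ is a leaf, then it is a clique or a stable set inside one entry of $U(A)$. Subsets of $A$ of equal size therefore have equal profiles. By Lemma~\ref{lem:ambiguous}, $A$ is a cell. Hence either $\varnothing$ or the set of size $|K_0\cap A|$ added on line~\ref{line:leaf} for $T=A$ is as required.

If $A$ has children $A',A''$, take the sets $S',S''$ given by induction. Their union is added on line~\ref{line:join}. It has the right profile by Lemma~\ref{lem:profile}. By (S2), its weight is $w(S')+w(S'')\geq w(K_0\cap A)$. This proves the claim.

At the root we obtain a set $S$ with the same profile as $K_0$ and with $w(S)\geq w(K_0)$. Then $G[S]\in\cC$, so the output is optimal.
\end{proof}

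\section{The Algorithm}\label{sec:algorithm}

It remains to account for the weight spent on pairings.

\begin{mainagain}
For every admissible class $\cC$ and every $\eps\in(0,1]$, Algorithm~\ref{alg:main} is a deterministic $(2+\eps)$-approximation algorithm for \cvd{} with running time $n^{O(1/\eps)}$.
\end{mainagain}

\begin{proof}
Each iteration adds a vertex to $F$, and a pairing of order $m$ can be found by exhaustive search. When the loop ends, $\mu(G-F)<m$. By Theorem~\ref{thm:exact}, the running time is $n^{O(m)}=n^{O(1/\eps)}$ and the output $X$ is a solution.

Let $P_1,\dots,P_q$ and $\lambda_1,\dots,\lambda_q$ be the sets and numbers used in the loop. The final weights $w'$ are nonnegative, vanish on $F$, and satisfy $w=w'+\sum_j\lambda_j\mathbf{1}_{P_j}$. Let $Y$ be an optimal solution for $(G,w)$.

The pairs of $P_j$ that avoid $Y$ form a pairing in $G-Y$. By (A3) there are at most $t$ of them, so $|Y\cap P_j|\geq m-t$. By the choice of $m$,
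\[
|X\cap P_j|\leq 2m\leq(2+\eps)(m-t)\leq(2+\eps)\,|Y\cap P_j| .
\]
Since $\cC$ is hereditary, $Y\setminus F$ is a solution for $G-F$. The set $X\setminus F$ is an optimal solution for $(G-F,w')$, and $w'(F)=0$. Hence $w'(X)\leq w'(Y)$, and
\[
w(X)=w'(X)+\sum_j\lambda_j|X\cap P_j|\leq(2+\eps)\Big(w'(Y)+\sum_j\lambda_j|Y\cap P_j|\Big)=(2+\eps)\,w(Y).\qedhere
\]
\end{proof}

We turn to applications. A graph is an \emph{$\ell$-letter graph} if its vertices can be linearly ordered and assigned letters from $[\ell]$ so that, for $u<v$, adjacency depends only on the ordered pair formed by the letters of $u$ and $v$. A class has \emph{bounded lettericity} if, for some $\ell$, all its members are $\ell$-letter graphs. Threshold graphs are built by repeatedly adding an isolated or a dominating vertex, and chain graphs are the bipartite graphs in which the neighborhoods of the vertices on one side are nested~\cite{MP95}. Both are therefore $2$-letter graphs.

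Petkov\v{s}ek~\cite{Petkovsek02} proved that, for every $\ell$, the $\ell$-letter graphs contain no infinite antichain under the induced subgraph relation, and have finitely many minimal forbidden induced subgraphs.

\begin{corollary}\label{cor:letter}
Every nonempty hereditary class $\cC$ of bounded lettericity is admissible. In particular, weighted vertex deletion to threshold graphs and to chain graphs have $(2+\eps)$-approximation algorithms for every $\eps>0$.
\end{corollary}

\begin{proof}
Let $\cC$ consist of $\ell$-letter graphs. A minimal graph outside $\cC$ is either an $\ell$-letter graph or a minimal forbidden induced subgraph for the $\ell$-letter graphs. By Petkov\v{s}ek's results there are finitely many of each kind, which gives (A1).

To build a graph of $\cC$, insert its vertices in order. Give each new vertex the label $\ell+1$, join it to the appropriate letters, and then relabel it with its own letter. This gives (A2) with $k=\ell+1$.

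Suppose that $H\in\cC$ has a pairing of order greater than $\ell^2$. After renumbering, $a_1,a_2$ have the same letter, $b_1,b_2$ have the same letter, and $a_1<a_2$. Each of $b_1,b_2$ is adjacent to exactly one of $a_1,a_2$, so it lies between them. Then both come after $a_1$, and so $H(a_1,b_1)=H(a_1,b_2)$, a contradiction. This gives (A3) with $t=\ell^2$.
\end{proof}

The matching lower bound is a simple case of the classical reductions from \textsc{Vertex Cover}~\cite{LY80,LY93}. We include the short argument.

\begin{corollary}\label{cor:tight}
Let $\cC$ be an admissible class with arbitrarily large members. Unless \textsc{Vertex Cover} can be approximated within a constant below $2$, the infimum of the constant ratios achievable for \cvd{} is exactly $2$. This remains true for unit weights.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives the upper bound. By Ramsey's theorem, $\cC$ contains all edgeless graphs or all complete graphs. Complementing both the class and the input preserves solutions and (A3), so we may assume the former.

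Suppose that \cvd{} has a $\rho$-approximation algorithm for unit weights, with $\rho<2$. Let $\Gamma$ be a graph with vertex cover number $\tau$, and let $G$ consist of $N>t$ disjoint copies of $\Gamma$. The algorithm returns a solution $X$ for $G$ with $|X|\leq\rho N\tau$. Edges from distinct copies form a pairing, so at most $t$ copies contain an edge of $G-X$. In each of the others, $X$ contains a vertex cover of $\Gamma$. The smallest of these has size at most $\rho N\tau/(N-t)$. For a large enough constant $N$, we have $\rho N/(N-t)<2$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For admissible classes, the size of the forbidden subgraphs affects the running time of our algorithm but not its ratio. The whole loss comes from large pairings, and the rest of the instance is solved exactly. We do not know whether the ratio $2$ itself can be attained in polynomial time for every admissible class, or whether the exponent can be made independent of $\eps$.

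Our result does not cover cographs or trivially perfect graphs. These classes satisfy (A1) and (A2), so Theorem~\ref{thm:exact} solves their deletion problems on inputs without large pairings. They contain arbitrarily large induced matchings, however, so the outer loop can no longer be charged to the optimum. Cluster graphs show that (A3) is not necessary for the ratio $2$~\cite{ADFH23}. It would be interesting to know which classes of bounded clique-width share this behavior.

\end{document}
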